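\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of two-term asymptotics]{A short proof of two-term asymptotics\\
for Dirichlet eigenvalue sums on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank and Larson on the second term in
Weyl's law for sums of Dirichlet eigenvalues of a bounded Lipschitz set. It
rests on one elementary inequality, which compares the local energy densities
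of two sets. The same inequality yields their uniform bound for convex sets,
with the exponent $1/11$ in the remainder improved to $1/3$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper is about the boundary correction to Weyl's law on sets of low
regularity. Our aim is to derive it directly from Bessel's inequality and
Rademacher's theorem.

Let $\Omega\subset\R^d$ be bounded and open, and let
$\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the Dirichlet Laplacian
$-\Delta_\Omega$. Weyl \cite{Weyl12} found that the number of eigenvalues below
$\lambda$ grows like a constant times $|\Omega|\lambda^{d/2}$, and he predicted
a correction proportional to the surface measure $\Haus^{d-1}(\partial\Omega)$
\cite{Weyl13}. Ivrii \cite{Ivrii} confirmed the prediction for smooth sets whose
periodic billiard trajectories have measure zero. Much less has to be assumed if
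the counting function is replaced by the Riesz mean
\[
  \Tr(-\Delta_\Omega-\lambda)_-=\sum_j(\lambda-\lambda_j)_+\,.
\]
With $\omega_d$ the volume of the unit ball, put
\[
  L_d=\frac1{(2\pi)^d}\int_{\R^d}(1-|\xi|^2)_+\,d\xi
     =\frac{2}{d+2}\,\frac{\omega_d}{(2\pi)^d}\,.
\]
We give a new proof of the following theorem of Frank and Larson
\cite[Theorem~1.1]{FL20}.

\begin{theorem}\label{thm:main}
If $d\geq2$ and $\Omega\subset\R^d$ is a bounded open set with Lipschitz
boundary, then
\[
  \Tr(-\Delta_\Omega-\lambda)_-
  =L_d|\Omega|\lambda^{1+d/2}
  -\frac{L_{d-1}}4\Haus^{d-1}(\partial\Omega)\lambda^{(d+1)/2}
  +o(\lambda^{(d+1)/2})
  \qquad\text{as }\lambda\to\infty\,.
\]
\end{theorem}

The argument is quantitative. For convex sets it gives a bound valid for every
$\lambda$, in terms of the inradius $r_{in}(\Omega)$.

\begin{theorem}\label{thm:convex}
For each $d\geq2$ there is a constant $C$ such that, for all non-empty bounded
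convex open sets $\Omega\subset\R^d$ and all $\lambda>0$,
\begin{multline*}
  \Bigl|\Tr(-\Delta_\Omega-\lambda)_--L_d|\Omega|\lambda^{1+d/2}
  +\frac{L_{d-1}}4\Haus^{d-1}(\partial\Omega)\lambda^{(d+1)/2}\Bigr|\\
  \leq C\,\Haus^{d-1}(\partial\Omega)\lambda^{(d+1)/2}
  \bigl(1+r_{in}(\Omega)\sqrt\lambda\bigr)^{-1/3}.
\end{multline*}
\end{theorem}

This implies \cite[Theorem~1.2]{FL20}, where the last factor is
$(r_{in}(\Omega)\sqrt\lambda)^{-1/11}$. The exponent $1/11$ is also the one in
\cite{FL25} and in the recent survey \cite{FL26}.

We turn to the history of Theorem~\ref{thm:main}. Its analogue for the heat
trace is due to Brown \cite{Brown}, and weighted heat traces were recently
treated by Kersten \cite{Kersten}. For eigenvalue sums, Frank and Geisinger
\cite{FG11,FG12} handled $C^{1,\alpha}$ and $C^1$ boundaries. They localize the
operator on balls whose radii vary with the distance to the boundary, and then
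straighten the boundary. The proof in \cite{FL20} keeps this multiscale
localization. It adds Brown's division of the boundary layer into a good and a
bad part, results on Minkowski content, and two-term asymptotics in circular
cones, which need a second multiscale analysis.

Later, Frank and Larson \cite{FL25} reached Riesz means of all positive orders
and Neumann conditions, two cases that we do not treat. That paper takes
Theorem~\ref{thm:main} as an input. Its tools also offer a second route to the
theorem, starting from Brown's result and passing through Tauberian theorems,
pointwise bounds on the spectral function and a convexity theorem of M.~Riesz.

Here is the idea of our proof. Let $h=\lambda^{-1/2}$. The Riesz mean is the
integral of $h^{-d-2}e_\Omega$, where $e_\Omega$ is a bounded energy density.
Instead of localizing the operator, we integrate this density against a weight
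$\chi^2$. The resulting quantity is additive in $\chi^2$, so partitions of unity
cost nothing. It is also almost monotone in the set: if $U\cap\supp\chi\subset V$,
then
\begin{equation}\label{eq:comparison}
  \int\chi^2e_U\,dx\leq\int\chi^2e_V\,dx+Ch^2\int|\nabla\chi|^2\,dx\,.
\end{equation}
Nothing is required of the shape or size of $\supp\chi$. Hence a single
comparison with $\R^d$ takes care of all points at distance more than about $Rh$
from the boundary, where $R$ is a large constant. In the remaining layer we use
weights of width $Rh$ and compare $\Omega$ with two parallel half-spaces. At
almost every boundary point these can be taken $o(h)$ apart, and dominated
convergence finishes the proof. Thus there is only one localization scale, and
we need no cones, no good and bad sets, no Minkowski content, no heat trace
asymptotics and no Tauberian theorem.

The ingredients have well-known precedents. The proof of \eqref{eq:comparison}
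combines the IMS formula \cite[Section~3.1]{CFKS} with the averaging over trial
functions used by Berezin \cite{Berezin}, Li and Yau \cite{LiYau} and Kr\"oger
\cite{Kroger}; compare the averaged variational principle in \cite{EHIS,HPS}.
The closest estimates are those for $\R^d$ and the half-space in
\cite[Section~2]{FG11}, where the computation in Section~\ref{sec:densities}
also appears. The use of Rademacher's theorem goes back to \cite{Brown}, and
parallel half-spaces are used for the heat kernel in \cite{Kersten}. Our
contribution is to use the eigenfunctions of $\Omega$ itself in
\eqref{eq:comparison}, in both directions, and to let this replace the
multiscale and geometric constructions.

Apart from standard real analysis \cite{EG} and, for Theorem~\ref{thm:convex},
basic facts about convex sets \cite{Schneider}, the only result that we quote
is the textbook bound \eqref{eq:heat}.

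\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the comparison inequality, and
Section~\ref{sec:lipschitz} deduces Theorem~\ref{thm:main} from it.
Section~\ref{sec:convex}, which is not needed for the main theorem, proves
Theorem~\ref{thm:convex}.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $h=\lambda^{-1/2}$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
refer to $L^2(\R^d)$. Functions on a subset of $\R^d$ are extended by zero. A
\emph{cut-off} is a real Lipschitz function on $\R^d$ with compact support. In
this section constants $C$ depend only on $d$.

\subsection{Energy densities}\label{sec:densities}
Call $U\subset\R^d$ \emph{admissible} if it is a bounded open set, an open
half-space or $\R^d$. Such a set has a complete family of (generalized)
Dirichlet eigenfunctions $u_\xi$ with eigenvalues $E_\xi$, indexed by a measure
space with measure $\mu$:
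\begin{itemize}
\item for bounded $U$, an orthonormal basis of eigenfunctions, with counting
  measure;
\item for $U=\R^d$, the functions $(2\pi)^{-d/2}e^{i\xi\cdot x}$, $\xi\in\R^d$;
\item for $U=\{x_d>0\}$, the functions
  $2(2\pi)^{-d/2}e^{i\xi'\cdot x'}\sin(\xi_dx_d)$, $\xi_d>0$.
\end{itemize}
In the last two cases $E_\xi=|\xi|^2$ and $\mu$ is Lebesgue measure, and other
half-spaces are obtained by a rigid motion. In all cases
$-\Delta u_\xi=E_\xi u_\xi$ in $U$, and $\chi u_\xi\in H^1_0(U)$ for every
cut-off $\chi$. Moreover, for $v\in L^2(\R^d)$ with bounded support,
\begin{equation}\label{eq:parseval}
  \int|\langle u_\xi,v\rangle|^2\,d\mu=\int_U|v|^2\,dx\,,
  \qquad
  \int E_\xi|\langle u_\xi,v\rangle|^2\,d\mu=\|\nabla v\|^2
  \quad\text{if }v\in H_0^1(U)\,.
\end{equation}
We define
\[
  e_U(x)=h^d\int(1-h^2E_\xi)_+|u_\xi(x)|^2\,d\mu\,,
  \qquad
  \rho_U(x)=h^d\int_{h^2E_\xi<1}|u_\xi(x)|^2\,d\mu\,.
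\]
These densities satisfy
\begin{equation}\label{eq:rho}
  0\leq e_U\leq\rho_U\leq C\,.
\end{equation}
This is clear for $\R^d$ and for half-spaces. For bounded $U$, the Dirichlet
heat kernel is dominated by the free one \cite[Section~2.1]{Davies}, so that
\begin{equation}\label{eq:heat}
  \sum_\xi e^{-tE_\xi}|u_\xi(x)|^2\leq(4\pi t)^{-d/2}
  \qquad\text{for }x\in U,\ t>0\,,
\end{equation}
and \eqref{eq:rho} follows by taking $t=h^2$.

Clearly $e_{\R^d}=L_d$. If $H=\{\ell>0\}$ with $\ell$ affine and
$|\nabla\ell|=1$, then the identity $2\sin^2s=1-\cos2s$ gives
\begin{equation}\label{eq:halfspace}
  e_H(x)=g(\ell(x)/h)\,,\qquad
  g(s)=\begin{cases}L_d-k(s)&\text{if }s>0\,,\\ 0&\text{if }s\leq0\,,\end{cases}
\end{equation}
where
\[
  k(s)=\frac1{(2\pi)^d}\int_{\R^d}(1-|\xi|^2)_+\cos(2s\xi_d)\,d\xi
      =\frac{L_{d-1}}{2\pi}\int_{-1}^1(1-p^2)^{(d+1)/2}\cos(2sp)\,dp\,.
\]
Since $(d+1)/2>1$, we may integrate by parts twice, and Fourier inversion
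evaluates the integral of the even function $k$. This gives
\begin{equation}\label{eq:k}
  |k(s)|+|k'(s)|\leq\frac C{1+s^2}\,,\qquad
  \int_0^\infty k(s)\,ds=\frac{L_{d-1}}4\,.
\end{equation}
As $k(0)=L_d$, the function $g$ is Lipschitz and $g'\in L^1(\R)$.

To separate the boundary layer from the bulk, we fix Lipschitz functions
$\alpha,\beta\colon\R\to[0,1]$ such that $\alpha=1$ on $[-1,1]$, $\alpha=0$
outside $(-2,2)$, $\beta=0$ on $(-\infty,1]$, and $\alpha^2+\beta^2=1$ on
$[0,\infty)$. By \eqref{eq:k}, for $a,R>0$,
\begin{equation}\label{eq:tail}
  \Bigl|\int_0^\infty\alpha(s/R)^2k(s/a)\,ds-\frac{L_{d-1}}4\,a\Bigr|
  \leq\int_R^\infty|k(s/a)|\,ds\leq\frac{Ca^2}R\,.
\end{equation}

\subsection{The comparison inequality}

\begin{lemma}\label{lem:comparison}
Let $U$ and $V$ be admissible and let $\chi$ be a cut-off with
$U\cap\supp\chi\subset V$. Then \eqref{eq:comparison} holds for all $h>0$.
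\end{lemma}

\begin{proof}
Write $(u_\xi,E_\xi,\mu)$ and $(v_\eta,F_\eta,\mu')$ for the families belonging
to $U$ and $V$. We first note that $\chi u_\xi\in H_0^1(V)$. Indeed, let
$\zeta$ be a cut-off equal to $1$ on $\supp\chi$, and let
$w_n\in C_0^\infty(U)$ converge to $\zeta u_\xi$ in $H^1$. Then $\chi w_n$ has
compact support in $V$ and converges to $\chi u_\xi$ in $H^1$.

Testing $-\Delta u_\xi=E_\xi u_\xi$ against $\chi^2u_\xi$ gives the IMS formula
\[
  \|\nabla(\chi u_\xi)\|^2=E_\xi\|\chi u_\xi\|^2+\|u_\xi\nabla\chi\|^2\,.
\]
Together with \eqref{eq:parseval} for $V$, it shows that
\begin{align*}
  (1-h^2E_\xi)\|\chi u_\xi\|^2-h^2\|u_\xi\nabla\chi\|^2
  &=\int(1-h^2F_\eta)\,|\langle v_\eta,\chi u_\xi\rangle|^2\,d\mu'(\eta)\\
  &\leq\int(1-h^2F_\eta)_+|\langle u_\xi,\chi v_\eta\rangle|^2\,d\mu'(\eta)\,.
\end{align*}
We multiply by $h^d$ and integrate over $\{\xi:h^2E_\xi<1\}$. On the right side
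we use Bessel's inequality
$\int|\langle u_\xi,\chi v_\eta\rangle|^2\,d\mu(\xi)\leq\|\chi v_\eta\|^2$,
which is contained in \eqref{eq:parseval} for $U$. The result is
\[
  \int\chi^2e_U\,dx-h^2\int|\nabla\chi|^2\rho_U\,dx\leq\int\chi^2e_V\,dx\,,
\]
and the lemma follows from \eqref{eq:rho}.
\end{proof}

From now on $\Omega$ is bounded and open. For bounded measurable real $\chi$, set
\[
  D_h(\chi)=\frac1h\int_\Omega\chi^2\,(L_d-e_\Omega)\,dx\,.
\]
Since the eigenfunctions of $\Omega$ are normalized,
\begin{equation}\label{eq:trace}
  \Tr(-\Delta_\Omega-\lambda)_-=L_d|\Omega|\lambda^{1+d/2}-D_h(1)\,\lambda^{(d+1)/2}\,.
\end{equation}
Our task is therefore to compare $D_h(1)$ with
$\frac14L_{d-1}\Haus^{d-1}(\partial\Omega)$.

Lemma~\ref{lem:comparison}, applied to the pairs $(\Omega,\R^d)$ and
$(\R^d,\Omega)$, gives the bulk estimate
\begin{equation}\label{eq:bulk}
  |D_h(\chi)|\leq Ch\int|\nabla\chi|^2\,dx
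  \qquad\text{for every cut-off $\chi$ with }\supp\chi\subset\Omega\,.
\end{equation}
Near the boundary we apply it to half-spaces instead.

\begin{lemma}\label{lem:flat}
Let $\chi$ be a cut-off with support in a ball $B$ of radius $r$ and with
Lipschitz constant at most $M/r$. Let $\tau$ be continuous, let $\ell$ be
affine with $|\nabla\ell|=1$, and let $w\geq0$. Suppose that, for all
$x\in\supp\chi$,
\[
  x\in\Omega\iff\tau(x)>0\,,\qquad\text{and}\qquad|\tau(x)-\ell(x)|\leq w\,.
\]
Then
\[
  \Bigl|D_h(\chi)-\frac1h\int_\Omega\chi^2\,k(\tau/h)\,dx\Bigr|
  \leq CM^2r^{d-1}\Bigl(\frac wh+\frac hr\Bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $H_\pm=\{\ell\pm w>0\}$. Then $H_-\cap\supp\chi\subset\Omega$ and
$\Omega\cap\supp\chi\subset H_+$, so Lemma~\ref{lem:comparison} gives
\[
  \int\chi^2e_{H_-}\,dx-CM^2h^2r^{d-2}
  \leq\int\chi^2e_\Omega\,dx
  \leq\int\chi^2e_{H_+}\,dx+CM^2h^2r^{d-2}\,.
\]
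By \eqref{eq:halfspace}, for $x\in\supp\chi$,
\[
  |e_{H_\pm}(x)-g(\tau(x)/h)|\leq\int_{\{s:\,|\ell(x)-hs|\leq w\}}|g'(s)|\,ds\,.
\]
For each $s$, the slab $\{x\in B:|\ell(x)-hs|\leq w\}$ has measure at most
$Cr^{d-1}w$. Since $|\chi|\leq M$ and $g'\in L^1(\R)$, Fubini's theorem yields
\[
  \Bigl|\int\chi^2\bigl(e_\Omega-g(\tau/h)\bigr)\,dx\Bigr|
  \leq CM^2\bigl(r^{d-1}w+h^2r^{d-2}\bigr)\,.
\]
On $\supp\chi$, the function $g(\tau/h)$ equals $L_d-k(\tau/h)$ in $\Omega$ and
vanishes outside $\Omega$. Dividing by $h$ gives the claim.
\end{proof}

\section{Asymptotics for Lipschitz domains}\label{sec:lipschitz}

That $\Omega$ has Lipschitz boundary means that $\partial\Omega$ is covered by
open sets $W$ such that, in suitable Cartesian coordinates $x=(x',x_d)$,
\begin{equation}\label{eq:chart}
  \Omega\cap W=\{x\in W:x_d>f(x')\}
  \qquad\text{with }f\colon\R^{d-1}\to\R\text{ Lipschitz}\,.
\end{equation}
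We prove the following local form of the main theorem.

\begin{proposition}\label{prop:local}
Let $W$ be as in \eqref{eq:chart} and let $\phi\in C_0^\infty(W)$ be real. Then
\[
  \lim_{h\to0}D_h(\phi)=\frac{L_{d-1}}4\int_{\partial\Omega}\phi^2\,d\Haus^{d-1}\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose real functions $\phi_0,\dots,\phi_N\in C_0^\infty(\R^d)$ with
$\sum_j\phi_j^2=1$ on $\overline\Omega$, such that $\phi_0$ is supported in
$\Omega$ and each of the others in a set $W$ as above. Then
$D_h(1)=\sum_jD_h(\phi_j)$, and $D_h(\phi_0)\to0$ by \eqref{eq:bulk}. Hence
Proposition~\ref{prop:local} gives
$D_h(1)\to\frac14L_{d-1}\Haus^{d-1}(\partial\Omega)$. By \eqref{eq:trace}, this
is the theorem.
\end{proof}

It remains to prove the proposition. Fix $R\geq1$, put $r=Rh$, and let $h$ be so
small that $r\leq1$. In this section constants may depend on $d$, $f$ and
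$\phi$, but not on $h$ or $R$. With $t(x)=x_d-f(x')$, define the cut-offs
\[
  \phi_{\rm bulk}=\phi\,\beta(t/r)\,,\qquad\phi_{\rm bd}=\phi\,\alpha(t/r)\,.
\]
Since $t>0$ on $\Omega\cap W$, we have
$D_h(\phi)=D_h(\phi_{\rm bulk})+D_h(\phi_{\rm bd})$.

\subsection{Contribution from the bulk}
The support of $\phi_{\rm bulk}$ lies in $\supp\phi\cap\{t\geq r\}\subset\Omega$.
Its gradient is bounded by $C/r$ on the set $\supp\phi\cap\{r\leq t\leq2r\}$,
which has measure at most $Cr$, and by $C$ elsewhere. So \eqref{eq:bulk} gives
\begin{equation}\label{eq:step1}
  |D_h(\phi_{\rm bulk})|\leq Ch/r=C/R\,.
\end{equation}

\subsection{Contribution from the boundary layer}
Fix a real $\theta\in C_0^\infty(\R^{d-1})$ with support in the unit ball and
$\int\theta^2=1$. Let $K\subset\R^{d-1}$ be a ball containing the closed
$1$-neighborhood of $\{x':x\in\supp\phi\}$. For $y\in K$, set
\[
  \chi_y(x)=\phi_{\rm bd}(x)\,\theta\bigl((x'-y)/r\bigr)\,.
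\]
Then $r^{1-d}\int_K\chi_y^2\,dy=\phi_{\rm bd}^2$, and therefore
$D_h(\phi_{\rm bd})=r^{1-d}\int_KD_h(\chi_y)\,dy$.

By Rademacher's theorem, $f$ is differentiable at almost every $y$. For such
$y$, let
\[
  a(y)=\sqrt{1+|\nabla f(y)|^2}\,,\qquad
  \varepsilon(y,r)=\frac1r\sup_{|z|\leq r}|f(y+z)-f(y)-\nabla f(y)\cdot z|\,.
\]
Then $1\leq a(y)\leq C$ and $\varepsilon(y,r)\leq C$, and $\varepsilon(y,r)\to0$
as $r\to0$.

The cut-off $\chi_y$ is supported in a ball of radius $Cr$ around $(y,f(y))$ and
has Lipschitz constant at most $C/r$. Thus Lemma~\ref{lem:flat} applies to it
with
\[
  \tau(x)=\frac{t(x)}{a(y)}\,,\qquad
  \ell(x)=\frac{x_d-f(y)-\nabla f(y)\cdot(x'-y)}{a(y)}\,,\qquad
  w=r\,\varepsilon(y,r)\,.
\]
Multiplying the resulting bound by $r^{1-d}$ and integrating over $K$, we obtain
\begin{equation}\label{eq:step2}
  |D_h(\phi_{\rm bd})-I_{h,R}|\leq CR\int_K\varepsilon(y,Rh)\,dy+\frac CR\,,
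\end{equation}
where
\[
  I_{h,R}=\frac{r^{1-d}}h\int_K\int_{\{t>0\}}\chi_y(x)^2\,
  k\Bigl(\frac{t(x)}{h\,a(y)}\Bigr)\,dx\,dy\,.
\]

\subsection{Passing to the limit}
Substitute $x'=y+rz$ and then $x_d=f(x')+hs$. This gives
\[
  I_{h,R}=\int_K\int_{|z|<1}\int_0^{2R}
  \phi\bigl(y+rz,f(y+rz)+hs\bigr)^2\theta(z)^2\alpha(s/R)^2k\bigl(s/a(y)\bigr)
  \,ds\,dz\,dy\,.
\]
Let $h\to0$ with $R$ fixed. By dominated convergence, the integral on the right
side of \eqref{eq:step2} tends to zero, and
\[
  I_{h,R}\to\int_K\phi(y,f(y))^2\int_0^\infty\alpha(s/R)^2k\bigl(s/a(y)\bigr)\,ds\,dy\,.
\]
By \eqref{eq:tail} and the area formula, this limit differs by at most $C/R$ from
\[
  \frac{L_{d-1}}4\int_K\phi(y,f(y))^2a(y)\,dy
  =\frac{L_{d-1}}4\int_{\partial\Omega}\phi^2\,d\Haus^{d-1}\,.
\]
Combining this with \eqref{eq:step1} and \eqref{eq:step2}, we find
\[
  \limsup_{h\to0}\Bigl|D_h(\phi)-\frac{L_{d-1}}4\int_{\partial\Omega}\phi^2\,d\Haus^{d-1}\Bigr|
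  \leq\frac CR\,.
\]
Since $R$ is arbitrary, Proposition~\ref{prop:local} is proved, and with it
Theorem~\ref{thm:main}.\qed

\section{Uniform asymptotics for convex sets}\label{sec:convex}

In this section $\Omega$ is non-empty, bounded, convex and open, and constants
depend only on $d$. After a dilation and a translation we may assume that
$r_{in}(\Omega)=1$ and $B_1(0)\subset\Omega$. The role of $t$ is now played by
the signed distance
\[
  \delta(x)=\dist(x,\Omega^c)-\dist(x,\Omega)=\min_{|\nu|=1}\bigl(S(\nu)-\nu\cdot x\bigr)\,,
  \qquad S(\nu)=\sup_{x\in\Omega}\nu\cdot x\geq1\,.
\]
The function $\delta$ is concave and $1$-Lipschitz, and $|\nabla\delta|=1$
wherever it is differentiable. Moreover, $\Omega=\{\delta>0\}$ and
$\max\delta=1$.

For $s<1$, let $P(s)$ be the surface measure of the boundary $\{\delta=s\}$ of
the convex set $\{\delta>s\}$, and let $P=P(0)=\Haus^{d-1}(\partial\Omega)$.
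Since $S\geq1$, we have $(1-s)\Omega\subset\{\delta>s\}\subset\Omega$ for
$0\leq s<1$, and the reverse inclusions for $s<0$. The surface measure of convex
sets is monotone under inclusion, so $P(s)$ lies between $P$ and $(1-s)^{d-1}P$.
Using also the co-area formula, we conclude that
\begin{equation}\label{eq:perimeter}
  |\Omega|=\int_0^1P(s)\,ds\leq P\,,\qquad
  |P(s)-P|\leq CP|s|\quad\text{for }|s|\leq\tfrac12\,.
\end{equation}

Let $0<r\leq1/12$ and $K=\{|\delta|<3r\}$, so that $|K|\leq CPr$. At points $y$
where $\delta$ is differentiable, put
\[
  \ell_y(x)=\delta(y)+\nabla\delta(y)\cdot(x-y)\,,\qquad
  w(y)=\sup_{|x-y|\leq r}|\ell_y(x)-\delta(x)|\,.
\]
The next lemma is a quantitative substitute for Rademacher's theorem.

\begin{lemma}\label{lem:convexflat}
We have $\int_Kw(y)\,dy\leq CPr^3$.
\end{lemma}

\begin{proof}
The function $\ell_y-\delta$ is convex and non-negative. Its value at a point
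$x$ with $|x-y|\leq r$ is at most its mean over $B_r(x)$, hence at most $2^d$
times its mean over $B_{2r}(y)$. Consequently
\[
  w(y)\leq\frac{2^{d-1}}{|B_{2r}|}\int_{|z|<2r}
  \bigl(2\delta(y)-\delta(y+z)-\delta(y-z)\bigr)\,dz\,.
\]
It thus suffices to show that, for $|z|<2r$,
\begin{equation}\label{eq:seconddiff}
  \int_K\bigl(2\delta(y)-\delta(y+z)-\delta(y-z)\bigr)\,dy\leq CPr^3\,.
\end{equation}

Let $u$ be the convolution of $\delta$ with a non-negative mollifier. Then $u$
is smooth and concave, so Taylor's formula gives
\[
  2u(y)-u(y+z)-u(y-z)\leq|z|^2\int_{-1}^1(1-|s|)\,(-\Delta u)(y+sz)\,ds\,.
\]
Choose a smooth $\psi\geq0$ with $\psi=1$ on $[-5r,5r]$, $\psi=0$ outside
$[-6r,6r]$ and $|\psi'|\leq2/r$. For $y\in K$ and $|s|\leq1$ we have
$\psi(\delta(y+sz))=1$. Since $-\Delta u\geq0$, it follows that
\[
  \int_K\bigl(2u(y)-u(y+z)-u(y-z)\bigr)\,dy
  \leq4r^2\int\psi(\delta)(-\Delta u)\,dx
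  =4r^2\int\psi'(\delta)\,\nabla\delta\cdot\nabla u\,dx\,.
\]
As the mollification is removed, $u\to\delta$ locally uniformly and
$\nabla u\to\nabla\delta$ in $L^1_{\rm loc}$. By the co-area formula and
\eqref{eq:perimeter}, the last integral then tends to
\[
  \int\psi'(s)P(s)\,ds=\int\psi'(s)\bigl(P(s)-P\bigr)\,ds\leq CPr\,.
\]
This proves \eqref{eq:seconddiff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By \eqref{eq:trace}, we have to show that
\[
  \bigl|D_h(1)-\tfrac14L_{d-1}P\bigr|\leq CP\min\{1,h^{1/3}\}\,.
\]
If $h^{2/3}>1/12$, this holds because $|D_h(1)|\leq C|\Omega|/h\leq CP$ by
\eqref{eq:rho} and \eqref{eq:perimeter}. Otherwise we take $r=h^{2/3}$ and write
$D_h(1)=D_h(\beta(\delta/r))+D_h(\alpha(\delta/r))$. By \eqref{eq:bulk},
\[
  |D_h(\beta(\delta/r))|\leq Chr^{-2}|K|\leq CPh/r\,.
\]

For the boundary layer, fix a real $\theta\in C_0^\infty(\R^d)$ with support in
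the unit ball and $\int\theta^2=1$, and set
$\chi_y(x)=\alpha(\delta(x)/r)\,\theta((x-y)/r)$. This function vanishes
identically unless $y\in K$, so $r^{-d}\int_K\chi_y^2\,dy=\alpha(\delta/r)^2$.
We apply Lemma~\ref{lem:flat} to $\chi_y$ with $\tau=\delta$, $\ell=\ell_y$ and
$w=w(y)$, and integrate over $K$. In view of Lemma~\ref{lem:convexflat},
\[
  \Bigl|D_h(\alpha(\delta/r))-\frac1h\int_\Omega\alpha(\delta/r)^2k(\delta/h)\,dx\Bigr|
  \leq\frac Cr\int_K\Bigl(\frac{w(y)}h+\frac hr\Bigr)dy
  \leq CP\Bigl(\frac{r^2}h+\frac hr\Bigr)\,.
\]
Finally, the co-area formula, \eqref{eq:perimeter}, \eqref{eq:k} and
\eqref{eq:tail} with $R=r/h$ give
\[
  \frac1h\int_\Omega\alpha(\delta/r)^2k(\delta/h)\,dx
  =\int_0^{2R}\alpha(s/R)^2k(s)P(hs)\,ds
  =P\Bigl(\frac{L_{d-1}}4+O\bigl(r+h/r\bigr)\Bigr)\,.
\]
Since $r\leq h/r=r^2/h=h^{1/3}$, all errors are bounded by $CPh^{1/3}$.
\end{proof}

\end{document}
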